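\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Complete reducibility and the Brauer--Nesbitt theorem for reductive
groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected reductive group $G$ over an algebraically closed field is called
acceptable if a completely reducible homomorphism into $G$ is determined, up
to conjugacy, by the semisimple conjugacy classes of its values. Larsen's
problem of finding the acceptable groups has been solved in characteristic
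$0$. We solve it in every characteristic $p>0$, with no restriction on $p$ or
on the source of the homomorphisms. The answer depends on $p$. For instance,
$PGL_p$ is acceptable, and so are all odd spin groups when $p=2$. Failure is
always witnessed by a finite abelian group of order prime to $p$. We give
applications to fields of definition, to Galois representations modulo $p$,
and to invariants of tuples.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a connected
reductive group $G$ over $k$. The Brauer--Nesbitt theorem says that two
semisimple representations $\Gamma\to GL_n(k)$ of an arbitrary group $\Gamma$
are isomorphic if they have the same characteristic polynomials. Both
hypotheses make sense for $G$. Following Serre~\cite{Serre}, a subgroup $H$ is
\emph{$G$-completely reducible}, or \emph{$G$-cr}, if each parabolic subgroup
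containing $H$ has a Levi subgroup containing $H$. We call a homomorphism
$G$-cr if its image is, and we write $g_s$ for the semisimple part of $g\in G$.

\begin{defn}
Homomorphisms $\rho,\rho':\Gamma\to G$ are \emph{weakly conjugate} if
$\rho(\gamma)_s$ is conjugate to $\rho'(\gamma)_s$ for each $\gamma\in\Gamma$.
They are \emph{element-conjugate} if $\rho(\gamma)$ is conjugate to
$\rho'(\gamma)$ for each $\gamma$, and \emph{conjugate} if
$\rho'=g\rho g^{-1}$ for some $g\in G$. The group $G$ is \emph{acceptable} if,
for every group $\Gamma$, any two weakly conjugate $G$-cr homomorphisms
$\Gamma\to G$ are conjugate.
\end{defn}

Complete reducibility cannot be omitted. The embeddings of $(\ZZ/p)^2$ into a
root subgroup of $SL_2$ are all element-conjugate, but they form infinitely
many conjugacy classes.

The problem of finding the acceptable groups goes back to
Larsen~\cite{Larsen1,Larsen2}. It arises in the theory of automorphic forms,
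because the Hecke eigenvalues of a form only record the semisimple classes of
the Frobenius elements under its Langlands parameter; see Blasius~\cite{Blasius}
and V.~Lafforgue~\cite{Lafforgue}. For compact and complex groups the problem
was solved by Larsen, Griess~\cite{Griess}, Chenevier and Gan~\cite{CG}, and
Yu~\cite{Yu}. The derived group must be a direct product of groups $SL_n$,
$Sp_{2n}$, $SO_{2n+1}$, $SO_4$ and $G_2$.

In characteristic $p$, a $G$-cr homomorphism is determined by the values of
all invariants of \emph{tuples} of elements \cite{Lafforgue},
\cite[Sec.~4]{BHKT}. Acceptability asks whether single elements suffice. There
are results for particular groups, such as those of Weidner~\cite{Weidner} on
classical groups and of Chenevier~\cite{Chenevier} on $G_2$ and $Spin_7$, under
semisimplicity hypotheses on a linear representation. To our knowledge there
has been no classification. One cannot simply lift to characteristic $0$, since
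a $G$-cr subgroup of order divisible by $p$ need not lift.

To state the answer, let $\widetilde G$ be the simply connected cover of
$[G,G]$. Let $\pi(G)$ be the kernel of $\widetilde G(k)\to G(k)$, a finite
abelian group of order prime to $p$, and put $G^\flat:=\widetilde G/\pi(G)$.
The isogeny $G^\flat\to[G,G]$ is bijective, but it may be inseparable.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}[(a)]
\item $G$ is acceptable.
\item Any two element-conjugate homomorphisms from a finite abelian group of
order prime to $p$ into $G$ are conjugate.
\item $G^\flat$ is a direct product of groups from the list
\[
\begin{array}{ll}
SL_n,\ Sp_{2n},\ SO_{2n+1},\ SO_4,\ G_2 & \text{if } p\neq2,\\[2pt]
SL_n,\ Sp_{2n},\ Spin_{2n+1},\ G_2 & \text{if } p=2.
\end{array}
\]
\end{enumerate}
\end{thm}

\begin{example}
The group $PGL_n$ is acceptable exactly when $n=2$ or $n$ is a power of $p$.
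If $p=2$, then $Spin_7$, $SO_6$ and $PSp_6$ are acceptable, although none of
them is acceptable in any other characteristic. A group with a factor of type
$D_n$ $(n\geq4)$, $F_4$, $E_6$, $E_7$ or $E_8$ is never acceptable.
\end{example}

The implication (a)$\Rightarrow$(b) is immediate from Proposition~\ref{cr}(i)
below. We prove (b)$\Rightarrow$(c) in three steps.
\begin{enumerate}
\item Use commuting pairs that do not lift to commuting pairs in
$\widetilde G$ to show that $\pi(G)$ has exponent at most $2$.
\item Construct counterexamples to (b) inside maximal tori of a few small
groups.
\item Transport these to $G$ through centralizers and bijective isogenies.
\end{enumerate}
For (c)$\Rightarrow$(a), the main case is $G_2$. Complete reducibility does not
in general pass from a reductive group to a larger one in small
characteristic. We show that it does pass from $G_2$ to $SO_7$ if $p\ne2$, and
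to $Sp_6$ if $p=2$ (Proposition~\ref{G2structure}). We then correct a
conjugating element of the classical group to an element of $G_2$.

\begin{rem}
Several ingredients are adapted from characteristic $0$. Step~1 extends the
Heisenberg examples of \cite{Blasius,Larsen1} by means of the almost commuting
pairs of \cite{BFM}. The passage to centralizers and the small groups used for
odd $p$ appear in \cite{Larsen1,Larsen2,Yu}; for $SO_6$ see also
\cite{Weidner}. The comparison of $G_2$ with $SO_7$ and $Spin_7$ follows
\cite{Griess,Larsen1,Chenevier}. We give complete proofs, and do not use the
classification in characteristic $0$.
\end{rem}

Our first application concerns fields of definition. For $GL_n$ it is the
familiar fact that a semisimple representation whose characteristic polynomials
are defined over a finite field can be realized over that field.

\begin{thm}\label{descent}
Suppose that $G$ satisfies Theorem~\ref{main}(c), and let $F$ be a Steinberg
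endomorphism of $G$. Let $H$ be a $G$-cr subgroup such that $F(h_s)$ is
conjugate to $h_s$ for all $h\in H$. Then $H$ is conjugate to a subgroup of the
finite group $G^F$.
\end{thm}

This covers the Suzuki groups and the Ree groups of type $G_2$. The second
application decides when Frobenius classes determine a Galois representation
modulo $p$.

\begin{thm}\label{galois}
Let $K$ be a global field and $k=\overline{\mathbb F}_p$. Then $G$ satisfies
Theorem~\ref{main}(c) if and only if every continuous $G$-cr homomorphism
$\rho:\mathrm{Gal}(K^{\rm sep}/K)\to G(k)$ is determined up to conjugacy by the
classes of $\rho(\mathrm{Frob}_v)_s$ for almost all places $v$.
\end{thm}

Finally, let $G$ act on $G^n$ by simultaneous conjugation. Let
$R_n\subseteq k[G^n]^G$ be the subalgebra generated by the functions
$f(w(g_1,\dots,g_n))$, where $f\in k[G]^G$ and $w$ is a group word.

\begin{thm}\label{invariants}
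The group $G$ satisfies Theorem~\ref{main}(c) if and only if, for every $n$ and
every $\phi\in k[G^n]^G$, some power $\phi^{p^r}$ lies in $R_n$.
\end{thm}

Section~2 collects the background and some reductions. Section~3 proves
(b)$\Rightarrow$(c), and Section~4 proves (c)$\Rightarrow$(a). We deduce
Theorem~\ref{descent} in Section~5, and Theorems~\ref{galois}
and~\ref{invariants} in Section~6.

\section{Preliminaries}

\subsection{Notation}
We identify algebraic groups with their groups of $k$-points. A Levi subgroup
of $G$ means a Levi subgroup of a parabolic subgroup, possibly $G$ itself. The
group $SO_n$ is always connected, also when $p=2$. A $p'$-group is a finite
group of order prime to $p$.

We use the following standard facts. Two tuples in a maximal torus that are
conjugate in $G$ are conjugate under the Weyl group. In a simply connected
semisimple group, centralizers of semisimple elements are connected
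\cite[Thm.~8.1]{Steinberg}, and derived groups of Levi subgroups are simply
connected.

Fix simple roots $\alpha_i$ and fundamental weights $\omega_i$ of
$\widetilde G$. For a set $I$ of nodes of the Dynkin diagram, let
$\widetilde G_I$ be the derived group of the corresponding Levi subgroup of
$\widetilde G$, and put
\[
G_I:=\widetilde G_I/(\pi(G)\cap\widetilde G_I).
\]
Thus $G_I=L^\flat$ for a Levi subgroup $L$ of $G$.

\subsection{Complete reducibility}
A subgroup of $G$ is \emph{$G$-irreducible} if it lies in no proper parabolic
subgroup. The next statement is \cite[Lem.~2.6, Lem.~2.12, Cor.~3.5,
Cor.~3.7]{BMR}.

\begin{prop}\label{cr}
\begin{enumerate}[(i)]
\item Every $p'$-subgroup of $G$ is $G$-cr.
\item Let $f:G\to G'$ be a surjective homomorphism of connected reductive
groups. If $H$ is $G$-cr, then $f(H)$ is $G'$-cr. The converse holds if
$(\ker f)^\circ$ is a torus.
\item A subgroup is $G$-cr if and only if it is an $L$-irreducible subgroup of
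some Levi subgroup $L$.
\item A tuple in $G^n$ has a closed orbit if and only if it generates a $G$-cr
subgroup.
\end{enumerate}
\end{prop}

\begin{lem}\label{reduce}
Acceptability is preserved by direct products, and in both directions by
bijective homomorphisms of connected reductive groups. If $G^\flat$ is
acceptable, then so is $G$.
\end{lem}

\begin{proof}
The first sentence follows from Proposition~\ref{cr}(ii), since homomorphisms
of algebraic groups preserve Jordan decompositions.

Suppose that $G^\flat$, and hence $[G,G]$, is acceptable. Let
$\rho,\rho':\Gamma\to G$ be weakly conjugate and $G$-cr. They induce the same
map to the torus $G/[G,G]$. Put $Z:=Z(G)^\circ$ and
\[
\Gamma_1:=\{(\gamma,z)\in\Gamma\times Z\mid\rho(\gamma)z\in[G,G]\}.
\]
Since $G=Z[G,G]$, the group $\Gamma_1$ surjects onto $\Gamma$, and the maps
$(\gamma,z)\mapsto\rho(\gamma)z$ and $(\gamma,z)\mapsto\rho'(\gamma)z$ are
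weakly conjugate homomorphisms into $[G,G]$. Their images in $G/Z$ are those of
$\rho$ and $\rho'$, so they are $[G,G]$-cr by Proposition~\ref{cr}(ii). An
element conjugating the first to the second conjugates $\rho$ to $\rho'$.
\end{proof}

\begin{defn}
A \emph{bad pair} in a group is a pair of element-conjugate but non-conjugate
homomorphisms from an abelian $p'$-group into it. A group is \emph{bad} if it
has a bad pair.
\end{defn}

\begin{lem}\label{transport}
\begin{enumerate}[(i)]
\item $G$ is bad if and only if $G^\flat$ is bad.
\item If $A$ is an abelian $p'$-subgroup of $G$ and $C_G(A)$ is bad, then $G$ is
bad.
\item If some $G_I$ is bad, then $G$ is bad.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As abstract groups, $G^\flat\cong[G,G]$. A bad pair in $[G,G]$ remains bad
in $G=Z[G,G]$. Conversely, apply the construction of Lemma~\ref{reduce} to a
bad pair in $G$. The group $\Gamma_1$ is abelian and is an extension of
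$\Gamma$ by the $p'$-group $Z\cap[G,G]$, so we obtain a bad pair in $[G,G]$.

(ii) Let $\rho,\rho'$ be a bad pair in $C_G(A)$. Extend both to
$\Gamma\times A$ by the inclusion of $A$. The extensions are element-conjugate
by elements of $C_G(A)$. An element of $G$ conjugating one extension to the
other would centralize $A$, and so cannot exist.

(iii) A Levi subgroup is the centralizer of a torus. Elements of finite order
are dense in a torus, so it is also the centralizer of a finite subgroup of
that torus. Now use (i) and (ii).
\end{proof}

\subsection{Octonions}\label{octonions}
Our reference is \cite[Ch.~1--2]{SV}. Let $\OO$ be the octonion algebra over
$k$, with multiplicative norm $N$, polar form
$\langle x,y\rangle=N(x+y)-N(x)-N(y)$ and trace $t(x)=\langle x,1\rangle$. The
map $x\mapsto\bar x=t(x)-x$ is an anti-automorphism, and
\begin{equation}\label{identities}
x^2=t(x)x-N(x),\quad x(xy)=x^2y,\quad (yx)x=yx^2,\quad
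t(xy)=\langle x,\bar y\rangle .
\end{equation}
We have $G_2=\mathrm{Aut}(\OO)$. Put $E:=\ker t$.

The group $G_2$ is transitive on the idempotents $e\neq0,1$. The stabilizer of
$e$ is the subgroup $SL_3$ generated by the long root subgroups. Its normalizer
contains an element that acts on it as inverse transpose. In Zorn's model,
\begin{equation}\label{zorn}
\OO=ke\oplus k(1-e)\oplus W\oplus W^*,
\end{equation}
where $W$ is the natural $SL_3$-module. The spaces $W$ and $W^*$ lie in $E$, and
$N$ vanishes on each of them. Up to sign, the products $W\times W\to W^*$ and
$W^*\times W^*\to W$ are cross products, and $W\times W^*\to ke$ is the
natural pairing.

Up to conjugacy, $G_2$ has three proper Levi subgroups. The maximal torus and
the long root Levi subgroup are Levi subgroups of $SL_3$. The short root Levi
subgroup is a group $GL(Y)$ with $\dim Y=2$, for which
\begin{equation}\label{short}
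\OO=\mathrm{End}(Y)\perp(Y\oplus Y^*).
\end{equation}
Here $\mathrm{End}(Y)$ is a subalgebra, and $N$ vanishes on $Y$ and on $Y^*$.

Call a subspace $U\subseteq E$ \emph{null} if $UU=0$. A line $ku\subseteq E$ is
null exactly when $N(u)=0$. The following facts are well known
(cf.~\cite{Aschbacher}); we recall why they hold for all $p$.

\begin{lem}\label{null}
The stabilizer in $G_2$ of a null line or a null plane is a proper parabolic
subgroup. If $ku$ is a null line, then $A(u):=\{x\in E\mid ux=0\}$ has
dimension $3$ and $A(u)A(u)=ku$. In particular, there is no null subspace of
dimension $3$.
\end{lem}

\begin{proof}
The null lines form an irreducible quadric of dimension $5$. The orbit of the
highest weight line is closed and has dimension at least $5$, so it is the
whole quadric. We may therefore take $u=w_1$, where $w_1,w_2,w_3$ is a basis of
$W$. By \eqref{zorn}, $A(u)$ is spanned by $w_1,w_2^*,w_3^*$, and so
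$A(u)A(u)=ku$. The null planes containing $u$ correspond to the lines in
$kw_2^*\oplus kw_3^*$, and the stabilizer of $u$ in $SL_3$ permutes these
transitively. Hence $G_2$ is also transitive on the projective variety of null
planes.
\end{proof}

\section{The unacceptable groups}

\subsection{Step 1}

\begin{lem}\label{centre}
Let $z\in Z(\widetilde G)$ and $I:=\{i\mid\omega_i(z)\neq1\}$. Then
$z\in\widetilde G_I$, and $\widetilde G_I$ is a product of groups $SL_{n_j}$.
The $j$th component of $z$ is a scalar of order exactly $n_j$.
\end{lem}

\begin{proof}
We have $z=\prod_i\alpha_i^\vee(\omega_i(z))\in\widetilde G_I$. Let $H$ be a
simple factor of $\widetilde G_I$, and let $z_H\in Z(H)$ be the component of
$z$. No fundamental weight of $H$ is trivial on $z_H$, so none lies in the root
lattice of $H$. Outside type $A$, the highest short root is a fundamental
weight. Hence $H=SL_n$. If $z_H$ is the scalar $\zeta$, the fundamental weights
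take the values $\zeta,\dots,\zeta^{n-1}$ on it. So $\zeta$ has order $n$.
\end{proof}

\begin{prop}\label{heisenberg}
If $\pi(G)$ contains an element $z$ with $z^2\neq1$, then $G$ is bad.
\end{prop}

\begin{proof}
First let $\zeta\in k^*$ have order $n$, so that $p\nmid n$. In $SL_n$, let $a$
be a scalar multiple of $\mathrm{diag}(1,\zeta,\dots,\zeta^{n-1})$. Let $b$
send $e_i$ to $e_{i+1}$ for $i<n$, and $e_n$ to $(-1)^{n-1}e_1$. Both have
finite order prime to $p$, and $aba^{-1}b^{-1}=\zeta$. The transpose of
$a^ib^j$ is $b^{-j}a^i$. Every matrix is conjugate to its transpose, so
\begin{equation}\label{transpose}
a^ib^j\text{ is conjugate to }a^ib^{-j}\quad\text{for all }i,j\in\ZZ.
\end{equation}

Make this construction in each factor given by Lemma~\ref{centre}. We obtain
$a,b\in\widetilde G$, of orders dividing an integer $m$ prime to $p$, that
satisfy \eqref{transpose} and have commutator $z$. Their images in $G^\flat$
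commute. Hence $(i,j)\mapsto a^ib^j$ and $(i,j)\mapsto a^ib^{-j}$ define
element-conjugate homomorphisms $(\ZZ/m)^2\to G^\flat$.

The commutator of lifts to $\widetilde G$ of a commuting pair in $G^\flat$
depends only on the conjugacy class of the pair. It is $z$ for $(a,b)$ and
$z^{-1}$ for $(a,b^{-1})$. So the two homomorphisms are not conjugate.
\end{proof}

\subsection{Step 2}
We write a homomorphism from $\Gamma$ to $(k^*)^n$ as an $n$-tuple of
characters. If $\Gamma=\ZZ/r\times\ZZ/s$, then $x$ and $y$ denote faithful
characters of the first and second factor, viewed as characters of $\Gamma$.

\begin{prop}\label{orthogonal}
The group $SO_6$ is bad if $p\neq2$, and $SO_8$ is bad if $p=2$.
\end{prop}

\begin{proof}
The Weyl group of $SO_{2n}$ acts on the maximal torus $(k^*)^n$ by permuting
the coordinates and inverting an even number of them. Define
$\rho=(\psi_1,\dots,\psi_n)$ by
\[
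\rho=(x,y,xy)\text{ on }(\ZZ/4)^2,\qquad\text{respectively}\qquad
\rho=(x,y,xy,xy^{-1})\text{ on }(\ZZ/3)^2,
\]
and put $\rho':=(\psi_1^{-1},\psi_2,\dots,\psi_n)$. For each $\gamma$ there is a
$j$ with $\psi_j(\gamma)^2=1$. If $j=1$, then $\rho(\gamma)=\rho'(\gamma)$.
Otherwise, inverting coordinates $1$ and $j$ sends $\rho(\gamma)$ to
$\rho'(\gamma)$. However, the $2n$ characters $\psi_j^{\pm1}$ are distinct. So
the only signed permutation sending $\rho$ to $\rho'$ is the inversion of the
first coordinate, which is not in the Weyl group.
\end{proof}

\begin{prop}\label{products}
Let $p\neq2$. The group $SL_2^m/\pi$ is bad in each of the following cases.
\begin{enumerate}[(i)]
\item $m\geq3$ and $\pi=\langle(-1,\dots,-1)\rangle$.
\item $m=3$ and $\pi$ consists of the triples of signs with product $1$.
\end{enumerate}
\end{prop}

\begin{proof}
A maximal torus is $(k^*)^m/\pi$, and the Weyl group inverts arbitrary sets of
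coordinates. Inverting a coordinate whose square is $-1$ multiplies it by $-1$.

(i) On $(\ZZ/4)^2$, take
\[
\rho:=(x,y,xy,\dots,xy),\qquad\rho':=(xy^2,y,xy,\dots,xy).
\]
These agree at $\gamma$ unless $y(\gamma)^2=-1$. In that case, invert the first
coordinate of $\rho(\gamma)$ if $x(\gamma)^2=-1$, and invert all the other
coordinates if $x(\gamma)^2=1$. The result is $\rho'(\gamma)$ modulo $\pi$.

If $\rho$ and $\rho'$ were conjugate, there would be a character $\varepsilon$
and exponents $e_j=\pm1$ with
\[
x^{e_1}=xy^2\varepsilon,\qquad y^{e_2}=y\varepsilon,\qquad
(xy)^{e_3}=xy\varepsilon .
\]
The last two equations give $\varepsilon\in\{1,y^2\}\cap\{1,x^2y^2\}=\{1\}$.
The first then gives $y^2\in\{1,x^2\}$, which is false.

(ii) On $\ZZ/8\times\ZZ/4$, take
\[
\rho:=(x^2,x,xy),\qquad\rho':=(x^2y^2,x,xy).
\]
Again we need only consider $\gamma$ with $y(\gamma)^2=-1$. According as
$x(\gamma)^4=-1$, $x(\gamma)^2=-1$ or $x(\gamma)^2=1$, the first, second or
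third coordinate of $\rho(\gamma)$ has square $-1$. Inverting that coordinate
gives $\rho'(\gamma)$ modulo $\pi$.

If $\rho$ and $\rho'$ were conjugate, then for some $e_j=\pm1$ the homomorphism
\[
\bigl(x^{2e_1-2}y^{-2},\ x^{e_2-1},\ (xy)^{e_3-1}\bigr)
\]
would take values in $\pi$. Since $x^2$ and $(xy)^2$ have order $4$, this forces
$e_2=e_3=1$. The first coordinate must then be trivial, but it equals $y^2$ or
$x^4y^2$.
\end{proof}

\subsection{Step 3}

\begin{lem}\label{small}
If $p\neq2$, then $Spin_7$, $Spin_8$, $Sp_6/\{\pm1\}$ and
$(Sp_4\times SL_2)/\langle(-1,-1)\rangle$ are bad. If $p=2$, then $Spin_8$ and
$F_4$ are bad.
\end{lem}

\begin{proof}
Let $p\neq2$. For $n=7,8$, let $s\in Spin_n$ lift an involution of $SO_n$ whose
$(-1)$-eigenspace has dimension $4$. The centralizer of $s$ is connected, so it
is
\[
(Spin_4\times Spin_{n-4})/\langle(-1,-1)\rangle\cong
SL_2^{\,n-4}/\langle(-1,\dots,-1)\rangle .
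\]
Apply Proposition~\ref{products}(i) and Lemma~\ref{transport}(ii).

Next let $H$ be $Sp_6$ or its subgroup $Sp_4\times SL_2$. Let $M=SL_2^3\subseteq H$
be the stabilizer of each of three mutually orthogonal nondegenerate planes.
Let $s_j\in M$ be $-1$ on the $j$th plane and $1$ on the other two. By their
eigenvalues, $s_j$ and $-s_j$ are not conjugate. So the centralizer in
$H/\{\pm1\}$ of the image of $\langle s_1,s_2,s_3\rangle$ is $M/\{\pm1\}$, and
we conclude as before.

Let $p=2$. Then $Spin_8=SO_8^\flat$ is bad by Proposition~\ref{orthogonal} and
Lemma~\ref{transport}(i). The group $F_4$ has an element of order $3$ whose
centralizer $M$ is connected and semisimple of type $A_2A_2$. The roots of $M$
span a sublattice of index $3$ in the root lattice of $F_4$, so $|Z(M)|=3$. The
centre of $SL_3\times SL_3$ has order $9$, so $|\pi(M)|=3$. Apply
Proposition~\ref{heisenberg} and Lemma~\ref{transport}(ii).
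\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (b)$\Rightarrow$(c)]
Suppose that $G$ is not bad, and write $\pi=\pi(G)$. No $G_I$ is bad, by
Lemma~\ref{transport}(iii). By Proposition~\ref{heisenberg}, $\pi$ has exponent
at most $2$.

Let $p=2$. Then $\pi$ has odd order, so $\pi=1$. By Lemma~\ref{small}, the
Dynkin diagram has no subdiagram of type $D_4$ or $F_4$. This is (c).

From now on let $p\ne2$. Suppose that $I$ is a subdiagram of type $D_4$. Since
$Spin_8$ is bad, $\pi$ contains a central involution of $\widetilde G_I$. This
involution is killed by the fundamental weight of one of the three end nodes of
$I$. So it lies in $\widetilde G_J=SL_4$ for some $J\subset I$. Then
$G_J=SL_4/\{\pm1\}=SO_6$, which is bad. Thus there are no factors of type $D_n$
$(n\geq4)$ or $E_n$.

If $I$ has type $B_3$, then $\pi$ contains the centre of $\widetilde G_I$,
because $Spin_7$ is bad. This excludes factors of type $F_4$, which have
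trivial centre. It also shows that $\pi$ contains the centre of each factor
$Spin_{2n+1}$ with $n\geq3$. A factor of $\widetilde G$ whose centre lies in
$\pi$ gives a direct factor of $G^\flat$. After removing all direct factors
$SO_{2n+1}$ $(n\geq1)$ and $G_2$, we may therefore assume the following.
\begin{quote}
$\widetilde G$ is a product of groups $SL_n$ and $Sp_{2n}$, and $\pi$ does not
contain the centre of any factor $SL_2$ or $Sp_4$.
\end{quote}

Each $z\in\pi$ is $\pm1$ in each factor. Call the set of factors where it is
$-1$ its \emph{support}. Let $z\neq1$ have minimal support $S$. Then $1$ and
$z$ are the only elements of $\pi$ supported in $S$. Lemma~\ref{centre} gives
\[
G_I=SL_2^m/\langle(-1,\dots,-1)\rangle,
\]
where $m$ is the number of fundamental weights that are nontrivial on $z$. So
$m\leq2$ by Proposition~\ref{products}(i). A factor $SL_{2r}$ in $S$
contributes $r$ to $m$, and a factor $Sp_{2n}$ contributes $\lceil n/2\rceil$.

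If $|S|=1$, the factor in $S$ must be $SL_4$, $Sp_6$ or $Sp_8$. In the first
and third cases some $G_J$ is $SL_4/\{\pm1\}$, and in the second some $G_J$ is
$Sp_6/\{\pm1\}$. These groups are bad. So $S$ consists of two factors, each
equal to $SL_2$ or $Sp_4$. The element $-1$ of $Sp_4$ lies in the short root
subgroup $SL_2$. Hence, if $Sp_4$ occurs in $S$, some $G_J$ is
$(Sp_4\times SL_2)/\langle(-1,-1)\rangle$, which is bad. We conclude that every
minimal support consists of two factors $SL_2$.

Suppose that two distinct minimal supports meet. Their union consists of three
factors $SL_2$. The part of $\pi$ supported there contains all triples of signs
with product $1$, and it does not contain $(-1,1,1)$. This is excluded by
Proposition~\ref{products}(ii). So the minimal supports are pairwise disjoint.

By induction on the size of the support, the elements of minimal support
generate $\pi$. Hence $G^\flat$ is a direct product of groups $SL_n$, $Sp_{2n}$
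and $SL_2^2/\langle(-1,-1)\rangle=SO_4$.
\end{proof}

\section{The acceptable groups}

\subsection{Classical groups}
Let $V$ be a finite-dimensional $k\Gamma$-module with a nondegenerate invariant
bilinear form. We assume that the form is alternating, or that it is symmetric
and $p\neq2$. Call $V$ \emph{standard} if it has a decomposition into submodules
\begin{equation}\label{standard}
V=(W_1\oplus W_1^*)\perp\dots\perp(W_r\oplus W_r^*)\perp V_0,
\end{equation}
where $W_i$ and $W_i^*$ are simple and totally isotropic, and $V_0$ has no
nonzero totally isotropic submodule.

By Proposition~\ref{cr}(iii), $V$ is standard if $\Gamma$ acts through an
$Sp(V)$-cr or $SO(V)$-cr subgroup. Here a factor $SO_2$ of a Levi subgroup is
counted as $GL_1$.

\begin{lem}\label{isometric}
Let $V$ and $V'$ be standard, with forms of the same kind. If each element of
$\Gamma$ has the same characteristic polynomial on both, then there is a
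$\Gamma$-equivariant isometry $V\to V'$.
\end{lem}

\begin{proof}
If $U$ is a submodule of $V_0$, then $U\cap U^\perp=0$. So $V_0$ is an
orthogonal sum of nondegenerate simple modules. By Schur's lemma, the invariant
form on such a module is unique up to a scalar. Since $k$ is algebraically
closed, isomorphic nondegenerate simple modules are therefore isometric. The
module $U\perp U$ has the totally isotropic submodule
$\{(u,\sqrt{-1}\,u)\mid u\in U\}$, also when $p=2$. Hence $V_0$ is
multiplicity-free.

It follows that $V_0$ is the sum of the self-dual simple modules that have odd
multiplicity in $V$. The remaining composition factors determine the unordered
pairs $\{W_i,W_i^*\}$ in \eqref{standard}. So the composition factors of $V$
determine its equivariant isometry class, and the Brauer--Nesbitt theorem
finishes the proof.
\end{proof}

\begin{prop}\label{classical}
The groups $SL_n$ and $Sp_{2n}$ are acceptable. So are $SO_{2n+1}$ and $SO_4$
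if $p\neq2$, and $Spin_{2n+1}$ if $p=2$.
\end{prop}

\begin{proof}
For $SL_n$ this is the Brauer--Nesbitt theorem, since $GL_n=k^*SL_n$. For
$Sp_{2n}$ it is Lemma~\ref{isometric}. For $SO_{2n+1}$ with $p\ne2$ it follows
from the same lemma, since $O_{2n+1}=SO_{2n+1}\times\{\pm1\}$. If $p=2$, the
inseparable isogeny $Spin_{2n+1}\to Sp_{2n}$ is bijective, and
Lemma~\ref{reduce} applies.

Let $p\neq2$ and $G=SO_4=SL_2^2/\langle(-1,-1)\rangle$. The automorphism $\tau$
that exchanges the two factors is induced by an element of $O_4\setminus SO_4$.
Let $\rho,\rho'$ be weakly conjugate and $G$-cr. By Lemma~\ref{isometric},
$\rho'$ is conjugate to $\rho$ or to $\tau\rho$.

In the second case $\rho$ and $\tau\rho$ are weakly conjugate. So the two
projections $\Gamma\to PGL_2$ of $\rho$ are weakly conjugate. They are
$PGL_2$-cr, and $PGL_2=SO_3$ is acceptable. After conjugating $\rho$, we may
assume that they are equal. Each $\rho(\gamma)$ is then the class of a pair
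$(g,\pm g)$, and this class is fixed by $\tau$. Thus $\tau\rho=\rho$.
\end{proof}

\subsection{The group $G_2$}
We keep the notation of Section~\ref{octonions}. Put $V:=E$ if $p\neq2$, and
$V:=E/k1$ if $p=2$. The polar form induces a nondegenerate form on $V$, which
is symmetric in the first case and alternating in the second.

Every totally isotropic subspace of $V$ is the isomorphic image of a unique
subspace of $E$ on which $N$ vanishes. This is clear if $p\ne2$. If $p=2$, then
$\sqrt N$ is a linear form on the preimage of the given subspace. It is nonzero
at $1$, and we take its kernel. By uniqueness, invariant subspaces lift to
invariant subspaces.

\begin{prop}\label{G2structure}
Let $H$ be a $G_2$-cr subgroup. Then $V$ is a standard $H$-module. Moreover,
either $\OO^H=k1$, or $H$ is conjugate to a subgroup of $SL_3$ that acts
semisimply on $W$.
\end{prop}

\begin{proof}
If $H\subseteq SL_3$ acts semisimply on $W$, then $V$ is standard by
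\eqref{zorn}. By Proposition~\ref{cr}(iii), $H$ is $L$-irreducible in a Levi
subgroup $L$. The first sentence covers the cases where $L$ is a torus or a
long root Levi subgroup.

Let $L=GL(Y)$ be the short root Levi subgroup, so that $Y$ is a simple
$H$-module. Then $\OO^H=k1$ by \eqref{short} and Schur's lemma. A nonzero
subspace of $E\cap\mathrm{End}(Y)$ on which $N$ vanishes is a line spanned by a
nilpotent endomorphism. It cannot be $H$-invariant, since the kernel of that
endomorphism would be invariant. So \eqref{short} shows that $V$ is standard.

Now let $H$ be $G_2$-irreducible. By Lemma~\ref{null}, it stabilizes no null
line or null plane. Suppose that $H$ fixes an idempotent other than $0$ and
$1$. Then we may assume that $H\subseteq SL_3$. All lines in $W$ and in $W^*$
are null, so $W$ is simple, and we are done.

Suppose finally that $H$ fixes no such idempotent. If $x\in\OO^H\setminus k1$,
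then the two-dimensional algebra $k[x]$ contains a nontrivial idempotent or a
nonzero element of square zero. Both are impossible, so $\OO^H=k1$.

We claim that $V=V_0$ is a decomposition as in \eqref{standard}. Otherwise there
is an invariant subspace $U\subseteq E$ with $N(U)=0$ and $1\leq\dim U\leq3$. By
\eqref{identities}, for $u,v\in U$ we have
\[
u^2=0,\qquad t(uv)=-\langle u,v\rangle=0,\qquad N(uv)=0.
\]
If $\dim U=1$, then $U$ is a null line. If $\dim U=2$, then either $U$ is a
null plane or $UU$ is an invariant null line. So $\dim U=3$.

The trilinear map $(u,v,w)\mapsto(uv)w$ on $U$ is alternating, by
\eqref{identities}. Its image therefore spans an invariant subspace $kc$, where
$c=(u_1u_2)u_3$ for a basis $u_1,u_2,u_3$. We have $N(c)=0$. If $t(c)\neq0$,
then $c/t(c)$ is a nontrivial idempotent fixed by $H$. If $t(c)=0$ and
$c\ne0$, then $kc$ is an invariant null line. Hence $c=0$.

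By Lemma~\ref{null}, $U$ is not null, so some product $z=uv$ is nonzero. Then
$kz$ is a null line and $zU=0$. The same lemma gives $U=A(z)$ and $UU=kz$. So
$kz$ is invariant, a contradiction.
\end{proof}

\begin{prop}\label{G2}
Let $\rho,\rho':\Gamma\to G_2$ be $G_2$-cr homomorphisms with the same
characteristic polynomials on $\OO$. Then $\rho$ and $\rho'$ are conjugate. In
particular, $G_2$ is acceptable.
\end{prop}

\begin{proof}
Suppose first that both fixed algebras are larger than $k1$. By
Proposition~\ref{G2structure}, we may assume that $\rho$ and $\rho'$ map to
$SL_3$ and define semisimple modules $W$ and $W'$. By \eqref{zorn} and the
Brauer--Nesbitt theorem, $W\oplus W^*\cong W'\oplus W'^*$. Hence we can write
$W=W_1\oplus W_2$ with $W'\cong W_1\oplus W_2^*$.

The normalizer of $SL_3$ allows us to replace $W'$ by its dual, which exchanges
the roles of $W_1$ and $W_2$. So we may assume that $\dim W_2\leq1$. Comparing
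determinants gives $W_2\cong W_2^*$. Thus $W\cong W'$, and $\rho$ is conjugate
to $\rho'$.

By symmetry, we may now assume that the fixed algebra of $\rho'$ is $k1$. For
$u\in E$ with $N(u)\neq0$, define an isometry of $(E,N)$ by
\[
r_u(v):=-v+\langle v,u\rangle N(u)^{-1}u,
\]
and let $R$ be the group generated by these isometries. If $p\neq2$, then
$R=SO(E)$. If $p=2$, the $r_u$ induce all symplectic transvections of $V$, so
$R$ surjects onto $Sp(V)$. In that case an isometry of $(E,N)$ is determined by
its action on $V$, because $N(v+\lambda1)=N(v)+\lambda^2$. So in both cases
Proposition~\ref{G2structure} and Lemma~\ref{isometric} give $g\in R$ with
\begin{equation}\label{onE}
\rho'(\gamma)|_E=g\,\rho(\gamma)|_E\,g^{-1}\quad\text{for all }\gamma\in\Gamma.
\end{equation}

Let $L_v$ denote left multiplication by $v\in E$ on $\OO$. By
\eqref{identities}, $L_v^2=-N(v)$. Polarizing this identity gives
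$L_uL_vL_u^{-1}=L_{r_u(v)}$. Write $g$ as a product of elements $r_u$, and let
$\hat g$ be the corresponding product of the $L_u$. Then $\hat g$ multiplies $N$
by a nonzero constant, and
\begin{equation}\label{lift}
\hat gL_v\hat g^{-1}=L_{g(v)}\quad\text{for all }v\in E.
\end{equation}

The Clifford algebra of the nondegenerate six-dimensional space
$(W\oplus W^*,-N)$ in \eqref{zorn} is $M_8(k)$. So the $L_v$ generate
$\mathrm{End}(\OO)$. By \eqref{onE} and \eqref{lift}, conjugation by
$\hat g\rho(\gamma)\hat g^{-1}$ and by $\rho'(\gamma)$ have the same effect on
every $L_v$. Therefore
\begin{equation}\label{sign}
\hat g\rho(\gamma)\hat g^{-1}=\varepsilon(\gamma)\rho'(\gamma)
\end{equation}
for scalars $\varepsilon(\gamma)$. Both $\hat g\rho(\gamma)\hat g^{-1}$ and
$\rho'(\gamma)$ preserve $N$, so $\varepsilon(\gamma)=\pm1$. The element
$a:=\hat g(1)$ satisfies $N(a)\neq0$ and
$\rho'(\gamma)a=\varepsilon(\gamma)a$.

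We can arrange that $a\in k1$. If $\varepsilon=1$, this holds by our assumption
on $\rho'$. Otherwise $t(a)=0$, since $t$ is invariant. Then $r_a$ is defined,
and it commutes with $\rho'(\Gamma)$ on $E$ because $ka$ is invariant. Replace
$g$ by $r_ag$ and $\hat g$ by $L_a\hat g$. This preserves \eqref{onE} and
\eqref{lift}, so \eqref{sign} holds with a new $\varepsilon$. It replaces $a$ by
$a^2\in k1$. After rescaling $\hat g$, we have $\hat g(1)=1$. Then $\hat g$
preserves $N$ and $t$, and evaluating \eqref{sign} at $1$ gives
$\varepsilon=1$.

It remains to check that $\hat g\in G_2$. By \eqref{lift},
$\hat g(vx)=g(v)\hat g(x)$ for $v\in E$ and $x\in\OO$. Taking $x=1$ shows that
$\hat g|_E=g$, so $\hat g(vx)=\hat g(v)\hat g(x)$. Since $\hat g$ commutes with
$x\mapsto\bar x$, we also have $\hat g(xv)=\hat g(x)\hat g(v)$. Finally,
$\hat g(e)$ has trace $1$ and norm $0$, so $\hat g(e)^2=\hat g(e)=\hat g(e^2)$.
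As $\OO=E\oplus ke$, the map $\hat g$ is multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (c)$\Rightarrow$(a)]
Combine Propositions~\ref{classical} and~\ref{G2} with Lemma~\ref{reduce}.
\end{proof}

\section{Fields of definition}

\begin{proof}[Proof of Theorem~\ref{descent}]
The inclusion of $H$ and the restriction $F|_H$ are weakly conjugate. Both are
$G$-cr, by Proposition~\ref{cr}(ii). So Theorem~\ref{main} gives $g\in G$ with
$F(h)=ghg^{-1}$ for all $h\in H$. By the Lang--Steinberg theorem
\cite[Thm.~10.1]{Steinberg}, $g=F(x)^{-1}x$ for some $x\in G$. Then
$F(xhx^{-1})=xhx^{-1}$ for all $h\in H$.
\end{proof}

\begin{rem}
Using Proposition~\ref{G2} in place of Theorem~\ref{main}, we see that a
$G_2$-cr subgroup whose characteristic polynomials on $\OO$ have coefficients
in $\mathbb F_q$ is conjugate to a subgroup of $G_2(q)$. This holds for every
prime power $q$.
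\end{rem}

\section{Galois representations and invariants}

\begin{proof}[Proof of Theorem~\ref{galois}]
The group $G(k)$ is discrete, so two continuous homomorphisms factor through a
common finite quotient. Suppose that their semisimple Frobenius classes agree
at almost all places. By Chebotarev's theorem they are weakly conjugate. If
they are $G$-cr and (c) holds, they are conjugate by Theorem~\ref{main}.

If (c) fails, then $G$ has a bad pair $\rho,\rho':\Gamma\to G$. Every finite
abelian group is a Galois group over $K$. Compose $\rho$ and $\rho'$ with a
continuous surjection $\mathrm{Gal}(K^{\rm sep}/K)\to\Gamma$. The resulting
homomorphisms are $G$-cr, have the same Frobenius classes, and are not
conjugate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariants}]
By Proposition~\ref{cr}(iv), the closed points of
$\mathrm{Spec}\,k[G^n]^G$ are the conjugacy classes of $G$-cr homomorphisms from
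the free group of rank $n$. The functions in $k[G]^G$ separate semisimple
classes and take the same value on $g$ and $g_s$. So two closed points have the
same image under
\[
\theta:\mathrm{Spec}\,k[G^n]^G\longrightarrow\mathrm{Spec}\,R_n
\]
exactly when the corresponding homomorphisms are weakly conjugate.

If every invariant has a $p^r$th power in $R_n$ for some $r$, then $\theta$ is
injective. If this holds for all $n$, then $G$ has no bad pair, and (c) follows.

Conversely, suppose that (c) holds, so that $\theta$ is injective on closed
points. Embed $G$ in $GL_m$. The algebra $k[G^n]^G$ is a finite module over the
image of $k[GL_m^n]^{GL_m}$ \cite[Thm.~1.1]{Martin}. The latter algebra is
generated by the coefficients of the characteristic polynomials of words
\cite{Donkin}, so its image lies in $R_n$. Hence $R_n$ is finitely generated,
and $\theta$ is finite and bijective on closed points. Thus $\theta$ is a
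finite universal homeomorphism. A power of the Frobenius morphism factors
through any such map \cite[Prop.~6.6]{Kollar}, which gives the assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aschbacher} M.~Aschbacher, Chevalley groups of type $G_2$ as the group
of a trilinear form, \emph{J. Algebra} 109 (1987).

\bibitem{BMR} M.~Bate, B.~Martin and G.~R\"ohrle, A geometric approach to
complete reducibility, \emph{Invent. Math.} 161 (2005).

\bibitem{Blasius} D.~Blasius, On multiplicities for $SL(n)$, \emph{Israel J.
Math.} 88 (1994).

\bibitem{BHKT} G.~B\"ockle, M.~Harris, C.~Khare and J.~Thorne, $\hat G$-local
systems on smooth projective curves are potentially automorphic, \emph{Acta
Math.} 223 (2019).

\bibitem{BFM} A.~Borel, R.~Friedman and J.~Morgan, Almost commuting elements in
compact Lie groups, \emph{Mem. Amer. Math. Soc.} 157 (2002).

\bibitem{Chenevier} G.~Chenevier, Subgroups of $Spin(7)$ or $SO(7)$ with each
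element conjugate to some element of $G_2$ and applications to automorphic
forms, \emph{Doc. Math.} 24 (2019).

\bibitem{CG} G.~Chenevier and W.~T.~Gan, $Spin(7)$ is unacceptable,
\emph{Peking Math. J.}

\bibitem{Donkin} S.~Donkin, Invariants of several matrices, \emph{Invent.
Math.} 110 (1992).

\bibitem{Griess} R.~L.~Griess, Basic conjugacy theorems for $G_2$,
\emph{Invent. Math.} 121 (1995).

\bibitem{Kollar} J.~Koll\'ar, Quotient spaces modulo algebraic groups,
\emph{Ann. of Math.} 145 (1997).

\bibitem{Lafforgue} V.~Lafforgue, Chtoucas pour les groupes r\'eductifs et
param\'etrisation de Langlands globale, \emph{J. Amer. Math. Soc.} 31 (2018).

\bibitem{Larsen1} M.~Larsen, On the conjugacy of element-conjugate
homomorphisms, \emph{Israel J. Math.} 88 (1994).

\bibitem{Larsen2} M.~Larsen, On the conjugacy of element-conjugate
homomorphisms II, \emph{Quart. J. Math.} 47 (1996).

\bibitem{Martin} B.~Martin, Reductive subgroups of reductive groups in nonzero
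characteristic, \emph{J. Algebra} 262 (2003).

\bibitem{Serre} J.-P.~Serre, Compl\`ete r\'eductibilit\'e, S\'eminaire Bourbaki,
Exp.~932, \emph{Ast\'erisque} 299 (2005).

\bibitem{SV} T.~A.~Springer and F.~D.~Veldkamp, \emph{Octonions, Jordan Algebras
and Exceptional Groups}, Springer, 2000.

\bibitem{Steinberg} R.~Steinberg, Endomorphisms of linear algebraic groups,
\emph{Mem. Amer. Math. Soc.} 80 (1968).

\bibitem{Weidner} M.~Weidner, Pseudocharacters of homomorphisms into classical
groups, \emph{Transform. Groups} 25 (2020).

\bibitem{Yu} J.~Yu, Acceptable compact Lie groups, \emph{Peking Math. J.} 5
(2022).

\end{thebibliography}

\end{document}
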